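\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Existence and non-uniqueness of BPS vortices in models with Maxwell and Chern-Simons sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the self-dual $U(1)\times U(1)$ model in which a Maxwell-Higgs and a Chern-Simons-Higgs sector are coupled by a BF term has charged vortices for all couplings and all prescribed zeros of the two Higgs fields. This follows from a sharp criterion for $U(1)^r$ models with Maxwell matrix $G\ge0$ and Chern-Simons matrix $K$ of any signature: topological vortices exist for every choice of zeros if and only if $G$ and $K$ have no common null vector. We also prove that the zeros do not determine the vortex. For large, well separated arrays of zeros the $U(1)\times U(1)$ model has at least three gauge-inequivalent solutions with the same energy, fluxes and charges. The same holds for topological solutions of the ordinary self-dual Chern-Simons-Higgs equation in the plane.
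\end{abstract}

\section{Introduction}

Abelian Higgs models with a visible and a hidden sector are a simple setting in which to ask how one gauge theory affects the solitons of another. In $2+1$ dimensions each gauge field can have Maxwell or Chern-Simons (CS) dynamics, and the two can be mixed by a BF term,
\be
L_{mix}=\frac{\xi}{2}\,\epsilon^{\mu\nu\lambda}B_\mu F_{\nu\lambda}[A].
\ee
The ${\cal N}=2$ supersymmetric completion of this term fixes a Higgs portal and leads to first order (BPS) equations. Two CS sectors were treated in \cite{AIST}. Ireson, Schaposnik and Tallarita \cite{IST} coupled a Maxwell sector to a CS sector and found axially symmetric charged vortices numerically. Other two-sector models appear in \cite{Baz,RS}. Recently Xu \cite{Xu} derived BPS equations and Bradlow-type bounds for Maxwell and CS fields that are mixed through the charges of the scalars. We know of no existence proof for the vortices of \cite{IST}, even with axial symmetry.

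Existence theorems for topological vortices in the plane have been obtained for several special forms of the gauge dynamics. Let $G$ and $K$ be the matrices of Maxwell and CS coefficients. For one gauge field, the case $K=0$ is due to Taubes \cite{Taubes}. The case $G=0$ \cite{HKP} is due to Wang and to Spruck and Yang \cite{Wang}, and the case with both terms \cite{LLM} to Chae and Kim \cite{CK}. For several CS fields \cite{KLKLM}, Yang's variational method \cite{Yang} handles definite $K$, while Lin, Ponce and Yang \cite{LPY} solved the case of two fields with purely off-diagonal $K$. The model of \cite{IST} lies outside these results, because its $G$ is singular but nonzero and its $K$ is indefinite for every $\xi\neq0$.

As for uniqueness, a Maxwell-Higgs vortex is determined by its zeros \cite{Taubes}. For the Chern-Simons-Higgs equation
\be
\Delta u=\frac{4}{\kappa^2}\,\ex^u(\ex^u-1)+4\pi\sum_{s=1}^n\delta_{p_s},\qquad u\to0\ \text{ as }|x|\to\infty,
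\label{CSH}
\ee
the radial solution is unique \cite{CHMY}. Choe \cite{Choe} proved uniqueness when $\kappa$ is small enough or large enough, depending on the points $p_s$; see also \cite{Tar07,HLL}. Multiple solutions are known on a torus \cite{Tar96}. To our knowledge, uniqueness for arbitrary points in the plane has remained undecided.

The aim of this work is to address both questions. Theorem~\ref{T1} determines exactly which pairs $(G,K)$, for any number of sectors, admit vortices with arbitrary zeros. Theorem~\ref{T2} shows that uniqueness fails in the model of \cite{IST} for all couplings, and also for eq.~\eqref{CSH}. Both rest on a non-negative function whose Laplacian is twice the energy density, whatever the matrix $K$.

In section 2 we present the model, embed it in a $U(1)^r$ family and derive the BPS equations. Section 3 contains the a priori bounds. We construct the vortices in section 4 and prove non-uniqueness in section 5. Section 6 summarizes the results and lists what remains open.

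\section{The $U(1)\times U(1)$ model and its $U(1)^r$ extension}

We use the metric $(+,-,-)$ and $\epsilon^{012}=1$. The bosonic sector of the supersymmetric model of \cite{IST} is
\begin{align}
L={}&-\frac14F_{\mu\nu}[A]F^{\mu\nu}[A]+\frac\kappa4\epsilon^{\mu\nu\lambda}B_\mu F_{\nu\lambda}[B]+L_{mix}\nonumber\\
&+|(\partial_\mu+ieA_\mu)\phi|^2+|(\partial_\mu+igB_\mu)\eta|^2+\frac12\partial_\mu M\partial^\mu M-V,
\label{L2}
\end{align}
where $e,g,\kappa,\phi_0,\eta_0$ are nonzero and
\begin{align}
V&=\frac12\left(e(|\phi|^2-\phi_0^2)+\xi N\right)^2+e^2M^2|\phi|^2+g^2N^2|\eta|^2,\nonumber\\
N&=-\frac1\kappa\left(g(|\eta|^2-\eta_0^2)+\xi M\right).
\end{align}
The potential is that of \cite{IST}, and the CS term is normalized as in section 2 of that paper. Some coefficients in the bosonic Lagrangian and BPS equations printed there are not mutually consistent, so we derive the equations again. Note that $V$ vanishes in the Higgs vacuum and, for $\xi\ne0$, also at $\phi=\eta=0$, $N=e\phi_0^2/\xi$. The potential energy alone therefore does not control the size of a vortex.

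It is convenient to treat $r$ sectors at once. Let $a_\mu$, $\sigma$ and $\cD$ be $\R^r$-valued gauge fields, neutral scalars and auxiliary fields. Let $\phi_1,\dots,\phi_r$ be complex scalars, with $D_\mu\phi_i=(\partial_\mu+ia_{\mu i})\phi_i$ and $\rho_i=|\phi_i|^2$. We write $\rho\sigma$ for the vector with components $\rho_i\sigma_i$, and use a dot for the scalar product in $\R^r$. Consider
\begin{align}
L_r={}&-\frac14F_{\mu\nu}\cdot GF^{\mu\nu}+\frac12\epsilon^{\mu\nu\lambda}a_\mu\cdot K\partial_\nu a_\lambda+\frac12\partial_\mu\sigma\cdot G\partial^\mu\sigma\nonumber\\
&+\sum_i\left(|D_\mu\phi_i|^2-\rho_i\sigma_i^2\right)+\frac12\cD\cdot G\cD+\cD\cdot(K\sigma+\rho-v).
\label{Lr}
\end{align}
Here $G$ and $K$ are real symmetric matrices, $G$ is positive semidefinite, and all $v_i>0$. Eliminating $\cD$ gives back \eqref{L2} when $a_\mu=(eA_\mu,gB_\mu)$, $\sigma=(eM,gN)$, $v=(\phi_0^2,\eta_0^2)$ and
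\be
G=\begin{pmatrix}\gamma&0\\0&0\end{pmatrix},\quad K=\begin{pmatrix}0&\alpha\\\alpha&\beta\end{pmatrix},\qquad
\gamma=\frac1{e^2},\quad\alpha=\frac{\xi}{eg},\quad\beta=\frac{\kappa}{g^2}.
\label{GK}
\ee

For static fields, with magnetic field $b=-F_{12}$, the Gauss law and the equation for $\cD$ are
\be
G\Delta a_0+Kb=2\rho a_0,\qquad G\cD+K\sigma=v-\rho .
\label{gauss}
\ee
Writing $|y|_G^2=y\cdot Gy$, the energy density is
\be
\cE=\frac12\left(|\nabla a_0|_G^2+|\nabla\sigma|_G^2+|b|_G^2+|\cD|_G^2\right)+\sum_i\left(|D_j\phi_i|^2+\rho_i(a_{0i}^2+\sigma_i^2)\right),
\ee
with $j=1,2$ summed. Let $D_\pm=D_1\pm iD_2$, so that $D_-D_+\phi_i=(D_jD_j+b_i)\phi_i$. Integration by parts and \eqref{gauss} give, for fields that approach the Higgs vacuum rapidly,
\begin{align}
E=\int d^2x\,\Big(&\frac12|\nabla(a_0-\sigma)|_G^2+\frac12|b-\cD|_G^2\nonumber\\
&+\sum_i\left(|D_+\phi_i|^2+\rho_i(a_{0i}-\sigma_i)^2\right)+v\cdot b\Big).
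\end{align}
The bound $E\ge\int v\cdot b$ is thus saturated by solutions of \eqref{gauss} and
\be
D_+\phi_i=0,\qquad a_0=\sigma,\qquad b=\cD .
\label{bps}
\ee
Such solutions also satisfy the remaining field equations,
\begin{gather*}
(D_jD_j+a_{0i}^2-\sigma_i^2+\cD_i)\phi_i=0,\qquad G\Delta\sigma+K\cD=2\rho\sigma,\\
\epsilon_{jk}\partial_k(Gb+Ka_0)_i=2\,{\rm Im}(\bar\phi_iD_j\phi_i).
\end{gather*}
For the last one, note that $D_+\phi_i=0$ turns its right side into $-\epsilon_{jk}\partial_k\rho_i$. Solutions with the opposite fluxes follow by charge conjugation.

By a \emph{vortex solution} we mean a smooth solution of \eqref{gauss} and \eqref{bps} on $\R^2$ with $\rho\to v$ and $\sigma\to0$ at infinity. Identify $\R^2$ with $\mathbb C$, and let $p_{is}$, $s=1,\dots,n_i$, be the zeros of $\phi_i$, repeated according to multiplicity. With $\rho_i=v_i\ex^{u_i}$ the equations become
\begin{align}
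\Delta u_i&=-2b_i+4\pi\sum_s\delta_{p_{is}},\label{E1}\\
Gb+K\sigma&=v-\rho,\label{E2}\\
G\Delta\sigma+Kb&=2\rho\sigma.\label{E3}
\end{align}
Conversely, suppose that these hold and that $\sigma$ and
\be
w_i=u_i-\sum_s\ln|x-p_{is}|^2
\label{w}
\ee
are smooth. Then \eqref{gauss} and \eqref{bps} are solved by $\cD=b$ and
\be
\phi_i=\sqrt{v_i}\,\ex^{w_i/2}\prod_s(x-p_{is}),\qquad (a_0,a_1,a_2)=\left(\sigma,-\tfrac12\partial_2w,\tfrac12\partial_1w\right).
\label{fields}
\ee

\section{A priori bounds}

System \eqref{E1}--\eqref{E3} has no evident comparison principle, but a single scalar function controls it. Define
\be
W=\sum_iv_i(\ex^{u_i}-1-u_i)+|\sigma|_G^2\ \ge0 .
\label{W}
\ee
With a constant depending only on $v$,
\be
|u|+|\rho|\le C(1+W).
\label{control}
\ee
Away from the zeros, eqs.~\eqref{E1}--\eqref{E3} give
\begin{align*}
\Delta\sum_i(\rho_i-v_iu_i)&=\sum_i\rho_i|\nabla u_i|^2+2\,b\cdot(Gb+K\sigma),\\
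\Delta|\sigma|_G^2&=2|\nabla\sigma|_G^2+2\,\sigma\cdot(2\rho\sigma-Kb).
\end{align*}
The matrix $K$ cancels in the sum, which leaves
\be
\Delta W=2\cE,\qquad \cE=|b|_G^2+|\nabla\sigma|_G^2+\sum_i\rho_i\left(\tfrac12|\nabla u_i|^2+2\sigma_i^2\right)\ge0 .
\label{key}
\ee
This is a local form of the Bogomolny energy formula. It shows that $W$ is subharmonic away from the zeros.

Moreover, for each $h>0$ there is $\mu_h>0$ such that
\be
\Delta W\ge\mu_h^2\,W\qquad\text{wherever } W\le h .
\label{mass}
\ee
Indeed, $u$ is bounded on that set, so each $\rho_i$ is bounded below and $|\sigma|^2\le C\cE$. Since $|Gb|^2\le\|G\|\,|b|_G^2$, eq.~\eqref{E2} then gives $|v-\rho|^2\le C\cE$. Finally, $W\le C(|v-\rho|^2+|\sigma|^2)$ there. The constant $\mu_h$ depends only on $h$, $v$ and \emph{upper} bounds for $\|G\|$ and $\|K\|$. We put $\mu=\mu_1$. For $r=1$, Chae and Kim \cite{CK} used a similar inequality for a quadratic expression in $u$ and $a_0$ to prove decay near infinity. The advantage of \eqref{W} is that \eqref{key} holds for fields of any size.

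We first solve the equations on a disc $\Omega_\Lambda=\{|x|<\Lambda\}$. For the rest of this section we assume that
\be
\text{the quadratic form of $K$ is nondegenerate on }\ker G .
\label{semi}
\ee
This holds when $G>0$, and also for \eqref{GK}. Split $\sigma=\sigma'+\sigma''$ and $b=b'+b''$ along ${\rm ran}\,G\oplus\ker G$. The $\ker G$ component of \eqref{E2} determines $\sigma''$, and its other component determines $b'$. The $\ker G$ component of \eqref{E3} then determines $b''$, and its other component determines $\Delta\sigma'$. All of these are polynomials in $(\rho,\sigma')$.

We multiply the delta functions in \eqref{E1} by $t\in[0,1]$ and impose $u=0$, $\sigma'=0$ on $\partial\Omega_\Lambda$. We call this the \emph{disc problem}. Eqs.~\eqref{key} and \eqref{mass} hold for every $t$. The function
\be
\Gamma_R(x,p)=\ln\left|\frac{R^2-\bar px}{R(x-p)}\right|^2
\ee
satisfies $-\Delta\Gamma_R=4\pi\delta_p$ in $\Omega_R$ and vanishes on the boundary. It obeys
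\be
0\le\Gamma_R\le2\ln\frac{2R}{|x-p|},\qquad
-\partial_{\bf n}\Gamma_R\big|_{\partial\Omega_R}=\frac{2(R^2-|p|^2)}{R\,|x-p|^2}\le\frac4{R-|p|},
\label{green}
\ee
where $\partial_{\bf n}$ is the outward radial derivative.

Set $u_i=\tilde w_i-t\sum_s\Gamma_\Lambda(\cdot,p_{is})$ and $X=(\tilde w,\sigma')$. The disc problem becomes
\be
X=T(X):=\Delta^{-1}{\cal P}(\rho,\sigma'),\qquad X\in C(\overline\Omega_\Lambda;\R^r\oplus{\rm ran}\,G),
\label{fix}
\ee
where $\cal P$ is a polynomial map and $\Delta^{-1}$ is the Dirichlet inverse. The factors $\exp(-t\Gamma_\Lambda)$ are at most $1$ and depend continuously on $(t,p)$ in $L^q$ for every $q<\infty$. Hence $T$ is completely continuous, jointly in $X$, $t$ and the zeros. By elliptic regularity \cite{GT}, its fixed points are smooth away from the zeros, and smooth everywhere when $t=1$.

Suppose that there is at least one zero and that all $|p_{is}|\le R_0$. Put
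\be
\nu=\sum_iv_in_i,\qquad R_*=R_0+4\nu/\mu .
\ee

\begin{lemma}\label{Lbound}
If $\Lambda>R_*$, every solution of the disc problem satisfies $W\le W_*$, where
\be
W_*(x)=\begin{cases}1+\sum_{i,s}v_i\Gamma_{R_*}(x,p_{is}),&|x|\le R_*,\\ \ex^{-\mu(|x|-R_*)},&|x|\ge R_* .\end{cases}
\label{Wstar}
\ee
When $t=1$, also $\int_{\Omega_\Lambda}\cE=2\pi\nu$.
\end{lemma}

\begin{proof}
Suppose that $R_0<R<\Lambda$ and that $W\le1$ for $R\le|x|\le\Lambda$. On that annulus $\ex^{-\mu(|x|-R)}$ is a supersolution for $-\Delta+\mu^2$. By \eqref{mass},
\be
W\le\ex^{-\mu(|x|-R)}\qquad(R\le|x|\le\Lambda).
\label{out}
\ee
In $\Omega_R$ the function $W-t\sum v_i\Gamma_R(\cdot,p_{is})$ is bounded, and it is subharmonic outside a finite set. The maximum principle applies to such functions, so
\be
W\le1+t\sum_{i,s}v_i\Gamma_R(\cdot,p_{is})\qquad(|x|\le R).
\label{in}
\ee
It therefore suffices to show that $W\le1$ for $|x|\ge R_*$.

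If this fails, the largest radius $R$ at which $W$ takes the value $1$ lies in $(R_*,\Lambda)$. Both \eqref{out} and \eqref{in} hold for this $R$, with equality at some point $x_0$ with $|x_0|=R$. The first gives $\partial_{\bf n}W(x_0)\le-\mu$. The second, with \eqref{green}, gives
\[
\partial_{\bf n}W(x_0)\ge-\frac{4\nu}{R-R_0}>-\mu ,
\]
a contradiction.

For $t=1$ we have $\Delta W=2\cE-4\pi\sum v_i\delta_{p_{is}}$. Since $W$ vanishes to second order on $\partial\Omega_\Lambda$, integration gives the last claim.
\end{proof}

By Lemma~\ref{Lbound}, \eqref{control} and \eqref{green}, ${\cal P}(\rho,\sigma')$ is bounded in $L^2(\Omega_\Lambda)$ at all fixed points. These are therefore bounded in $H^2$, and hence in the supremum norm, uniformly in $t$ and in the positions $|p_{is}|\le R_0$. Fix a larger open ball in the space of $X$. For an open set $\cal O$, let $\deg{\cal O}$ be the Leray-Schauder degree of $I-T$ on the part of $\cal O$ inside this ball.

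We use three standard properties of the degree \cite{Deim}. It is additive, and is zero in the absence of fixed points. It is constant when $T$ and $\cal O$ are deformed with no fixed point on the boundary. It equals $\pm1$ near a fixed point at which $I-T'$ is injective.

\begin{lemma}\label{Ldeg}
For $\Lambda>R_*$, the degree on the whole ball is a number $d=\pm1$, independent of $t$ and of the positions of the zeros. In particular, the disc problem has a solution.
\end{lemma}

\begin{proof}
By homotopy invariance we may take $t=0$, where $T$ does not depend on the zeros. Then $W$ is subharmonic and vanishes on the boundary, so $X=0$ is the only fixed point. The linearized equations at $X=0$ are
\[
\Delta u=-2b,\qquad Gb+K\sigma=-vu,\qquad G\Delta\sigma+Kb=2v\sigma,
\]
with $u=0$ and $G\sigma=0$ on the boundary. Multiply the second by $b$ and the third by $\sigma$, subtract and integrate. The result is
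\[
\int\Big(|b|_G^2+|\nabla\sigma|_G^2+\sum_iv_i\big(\tfrac12|\nabla u_i|^2+2\sigma_i^2\big)\Big)=0 .
\]
Thus $u=\sigma=0$, and the fixed point is nondegenerate.
\end{proof}

Exhaustion by bounded domains was used for special cases in \cite{Wang,LPY}, and degree theory was applied to non-topological CS vortices in \cite{CKL}. What allows us to treat general $G$ and $K$ is the uniformity of Lemma~\ref{Lbound}.

\section{Vortex solutions}

We now drop assumption \eqref{semi}.

\begin{theorem}\label{T1}
Let $G\ge0$ and $K$ be real symmetric $r\times r$ matrices and let all $v_i>0$. Model \eqref{Lr} has a vortex solution for every prescription of finitely many zeros $p_{is}$, with multiplicities, if and only if
\be
\ker G\cap\ker K=\{0\}.
\label{crit}
\ee
In that case the solution can be chosen so that $\rho-v$, $\sigma$, $b$ and their derivatives are $O(\ex^{-\mu|x|/2})$, and
\be
\int b_i\,d^2x=2\pi n_i,\qquad\int2\rho_ia_{0i}\,d^2x=2\pi\sum_kK_{ik}n_k,\qquad E=2\pi\sum_iv_in_i .
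\label{quant}
\ee
If all zeros are at the origin, it can also be chosen axially symmetric.
\end{theorem}

\begin{proof}
\emph{Necessity.} If $y\ne0$ lies in both kernels, eq.~\eqref{E2} gives $y\cdot\rho=y\cdot v$ everywhere. If $y\cdot v\ne0$, the Higgs fields cannot all vanish at one point. If $y\cdot v=0$, choose $i$ with $y_i\neq0$. Then there is no point at which all Higgs fields vanish except $\phi_i$. In both cases some prescription of zeros is excluded.

\medskip\noindent
\emph{A weak solution.} Assume \eqref{crit}. If there are no zeros we take the vacuum. Otherwise, for large integers $k$, Lemma~\ref{Ldeg} gives a solution $(u^k,\sigma^k,b^k)$ of the disc problem with $t=1$, $\Lambda=k$ and Maxwell matrix $G_k=G+I/k$. The constant $\mu$, and hence $W_*$, can be taken independent of $k$. Note that $W_*\in L^q(\R^2)$ for all $1\le q<\infty$.

We have $|u^k|+|\rho^k|\le C(1+W_*)$ and $|\nabla\sqrt{\rho_i^k}|^2\le\cE^k/2$. By Lemma~\ref{Lbound}, $\sqrt{\rho_i^k}$ is therefore bounded in $H^1_{loc}$, and a subsequence converges almost everywhere. The bound on $|u^k|$ makes the limit positive almost everywhere. By dominated convergence, $u^k\to u$ and $\rho^k_i\to\rho_i=v_i\ex^{u_i}$ in $L^q_{loc}$ for all $q<\infty$.

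Next,
\[
|G\sigma^k|^2\le\|G\|\,W_*,\qquad |K\sigma^k|\le|v-\rho^k|+\left(\|G_k\|\,\cE^k\right)^{1/2}.
\]
Condition \eqref{crit} means that $|y|\le C(|Gy|+|Ky|)$ on $\R^r$. So $\sigma^k$ is bounded in $L^2_{loc}$, and we may assume that it converges weakly to some $\sigma$. By \eqref{E1}, $b^k$ converges as a distribution to $b=-\frac12\Delta w$, with $w$ as in \eqref{w}. The products $\rho^k\sigma^k$ converge weakly to $\rho\sigma$ in $L^{3/2}_{loc}$. Hence \eqref{E1}--\eqref{E3} hold in the sense of distributions. Since convex pointwise constraints survive weak limits, we also have
\be
\sum_iv_i(\ex^{u_i}-1-u_i)\le W_*,\qquad|\sigma|_G^2\le W_* .
\label{limit}
\ee

\medskip\noindent
\emph{Smoothness.} We must put the equations in elliptic form. For non-real $z$ the matrix $K+zG$ is invertible. Indeed, if $(K+zG)y=0$, the imaginary part of $\bar y\cdot(K+zG)y=0$ gives $Gy=0$; then $Ky=0$, so $y=0$.

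For real $c\in\R^r$ and $y=(K+zG)^{-1}c$ we have
\[
{\rm Im}\left(c\cdot(K+zG)^{-1}c\right)=-({\rm Im}\,z)\,\bar y\cdot Gy\le0\qquad({\rm Im}\,z>0).
\]
If a real rational function with this property behaves as $c'z^m$ at infinity, with $m\ge1$, then $m=1$ and $c'<0$. Since $(K+zG)^{-1}$ is symmetric, polarization gives
\be
(K+zG)^{-1}=-zP+P_0+\frac{P_1}z+\frac{P_2}{z^2}+\dots,\qquad P\ge0,
\ee
with real symmetric coefficients. Multiplying by $K+zG$, we find
\be
PG=0,\qquad PK=P_0G,\qquad P_0K+P_1G=I,\qquad P_1K=-P_2G .
\label{rel}
\ee

Put $y=w+2P\rho$, $\tau=P_1G\sigma$ and $\chi=v-\rho-K\sigma$, so that \eqref{E2} reads $Gb=\chi$. Then
\begin{align}
\sigma+2P(\rho\sigma)&=P_0(v-\rho)+\tau,\label{R1}\\
\Delta y&=-4P_0(\rho\sigma)-2P_1\chi,\label{R2}\\
\Delta\tau&=2P_1(\rho\sigma)+P_2\chi .\label{R3}
\end{align}
To obtain \eqref{R1}, apply $P$ to \eqref{E3}. This gives $2P(\rho\sigma)=P_0\chi$, and $P_0K\sigma=\sigma-\tau$. For \eqref{R2}, apply $P$ to \eqref{E2} to get $P_0G\sigma=P(v-\rho)$. Then \eqref{E3} gives
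\[
b=P_0Kb+P_1Gb=2P_0(\rho\sigma)+P\Delta\rho+P_1\chi .
\]
Eq.~\eqref{R3} is $P_1$ applied to \eqref{E3}.

We claim that $w$ and $\sigma$ are smooth functions of $(x,y,\tau)$. Write $\rho_i=\omega_i\ex^{w_i}$, where $\omega_i(x)=v_i\prod_s|x-p_{is}|^2$. At fixed $x$, the map $w\mapsto y$ has Jacobian matrix $J=I+2P\,{\rm diag}(\rho)$. This is invertible, because a product of two positive semidefinite matrices has non-negative eigenvalues.

The map is also proper. To see this, let $y$ be bounded and note that
\[
\sum_i\rho_i(w_i-y_i)=-2\rho\cdot P\rho\le0,\qquad \rho_i(w_i-y_i)\ge-\omega_i\ex^{y_i-1}.
\]
Each term of the sum is thus bounded above. Considering separately $w_i-y_i\ge1$ and $w_i-y_i<1$ shows that $\rho_i$ is bounded, and so is $w=y-2P\rho$.

A proper local diffeomorphism of $\R^r$ is a diffeomorphism. Its inverse depends smoothly on $x$ by the implicit function theorem. The left side of \eqref{R1} is $J\sigma$, so the claim follows.

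Eqs.~\eqref{R2}--\eqref{R3} now form a semilinear system $\Delta(y,\tau)={\cal F}(x,y,\tau)$ with smooth $\cal F$. Its right side is in $L^{3/2}_{loc}$, so $(y,\tau)\in W^{2,3/2}_{loc}\subset C^{0,2/3}_{loc}$. Schauder estimates then give smoothness, and \eqref{fields} gives smooth fields with exactly the prescribed zeros.

\medskip\noindent
\emph{Decay and charges.} By \eqref{limit}, $u$ and $\tau$ are $O(\ex^{-\mu|x|/2})$. For $|x|>R_*$, replace $y$ by $\tilde y=u+2P(\rho-v)$, which differs from it by a harmonic function. The pair $(\tilde y,\tau)$ solves an autonomous semilinear system whose right side vanishes at $0$. Interior estimates on unit discs give the same decay for all its derivatives. Since $u$ and $\sigma$ are smooth functions of $(\tilde y,\tau)$ vanishing at $0$, the stated decay follows. Integrating \eqref{E1}, \eqref{E3} and $\Delta W=2\cE-4\pi\sum v_i\delta_{p_{is}}$ gives \eqref{quant}.

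If all zeros are at the origin, $T$ preserves radial functions. Lemma~\ref{Ldeg} and the limit above can then be carried out in that subspace.
\end{proof}

For the matrices \eqref{GK}, condition \eqref{crit} says that $(\kappa,\xi)\ne(0,0)$. The model of \cite{IST} therefore has vortices for every value of the mixing, with any $n_1$ zeros of $\phi$ and any $n_2$ zeros of $\eta$. Their fluxes, electric charges and energy are
\begin{gather}
\Phi_A=\frac{2\pi n_1}e,\qquad\Phi_B=\frac{2\pi n_2}g,\qquad Q_A=\xi\Phi_B,\qquad Q_B=\xi\Phi_A+\kappa\Phi_B,\nonumber\\
E=2\pi(n_1\phi_0^2+n_2\eta_0^2).
\end{gather}
In the form \eqref{Lr}, the pure BF case $\kappa=0$, $\xi\neq0$ is covered too.

For $G=0$, Theorem~\ref{T1} gives topological solutions of
\be
\Delta u_i=4\sum_{k,l}(K^{-1})_{ik}(K^{-1})_{kl}\,v_kv_l\,\ex^{u_k}(\ex^{u_l}-1)+4\pi\sum_s\delta_{p_{is}}
\ee
for every invertible symmetric $K$. Neither the definiteness used in \cite{Yang} nor the special form used in \cite{LPY} is needed.

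\section{Distinct vortex solutions with the same zeros}

A CS vortex of large winding number $n$ looks like a disc of symmetric phase with radius proportional to $n$ \cite{BG}. An array of $n$ well separated unit vortices needs only a radius of order $\sqrt n$. This suggests that the same zeros can belong either to separate vortices or to one large bubble. A similar multiplicity is known for free boundary problems with point sources \cite{Henrot}. We now prove that both solutions exist, together with a third.

\begin{theorem}\label{T2}
Consider either model \eqref{L2} with $\xi\ne0$, or model \eqref{Lr} with $r=1$, $G\ge0$ and $K\neq0$. There are positive constants $\ell,c,C,n_0$, depending only on $G$, $K$ and $v$, with the following property. Let $n\ge n_0$ and let $p_1,\dots,p_n$ satisfy
\be
|p_s-p_{s'}|\ge\ell\quad(s\ne s'),\qquad|p_s|\le cn .
\label{array}
\ee
Then there are at least three gauge-inequivalent vortex solutions in which each Higgs field has simple zeros at these points and no other zeros. All three satisfy \eqref{quant}. In the first, $W\le1/2$ at all points at distance at least $\ell/2$ from the zeros. In the second, $|\phi_i|^2\le C\ex^{-n/4}$ throughout the disc $|x|\le2cn$.
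\end{theorem}

Condition \eqref{array} can be met for all large $n$, since $n$ points of a square lattice of spacing $\ell$ fit in a disc of radius $\ell\sqrt n$. The case $r=1$, $G=0$, $K=\kappa$, $v=1$ is eq.~\eqref{CSH}. For $\xi=0$ the sectors of \eqref{L2} decouple and this case applies to the hidden one. Uniqueness thus fails in \eqref{L2} for every $\xi$.

In the models of Theorem~\ref{T2}, $K$ is invertible and \eqref{semi} holds. The proof needs one further bound, which does not depend on the number of vortices.

\begin{lemma}\label{Lunif}
In these models, all solutions of the disc problem with $t=1$ satisfy $|\rho|+|\sigma|\le C$, where $C$ depends only on $G$, $K$ and $v$.
\end{lemma}

\begin{proof}
Let $\bar\rho_i=\max\rho_i$. If $\bar\rho_i>v_i$, the maximum is interior, and $b_i\ge0$ there by \eqref{E1}.

First take $r=1$. If $G=0$, then $\sigma=(v-\rho)/K$ and $b=2\rho(v-\rho)/K^2$, so $\rho\le v$. If $G>0$, the function $S=K\sigma$ satisfies
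\[
G\Delta S=(2\rho+K^2/G)\,S-(K^2/G)(v-\rho).
\]
Evaluating this at a positive maximum or a negative minimum gives $|S|\le C$. Eq.~\eqref{E2} at the maximum of $\rho$ then gives $\bar\rho\le v+C$.

Now take \eqref{GK} with $\alpha\beta\neq0$. Put $S=\alpha\sigma_1$ and $q=2\rho_2+\alpha^2/\gamma$. Eqs.~\eqref{E2}--\eqref{E3} become
\begin{gather}
\gamma b_1=v_1-\rho_1-\alpha\sigma_2,\qquad\beta\sigma_2=v_2-\rho_2-S,\label{U1}\\
\beta^2b_2=q\,(v_2-\rho_2-S)+\frac{\alpha\beta}\gamma(\rho_1-v_1),\label{U2}\\
\gamma\Delta S=2\rho_1S-\alpha^2b_2 .\label{U3}
\end{gather}
The last two combine to
\[
\gamma\Delta S=\Big(2\rho_1+\frac{\alpha^2q}{\beta^2}\Big)S-\frac{\alpha^2q}{\beta^2}(v_2-\rho_2)-\frac{\alpha^3}{\beta\gamma}(\rho_1-v_1).
\]
Since $q\ge\alpha^2/\gamma>0$, evaluation at the extrema of $S$ gives $|S|\le C(1+\bar\rho_2)$. Using \eqref{U1}, with the first equation taken at the maximum of $\rho_1$, we obtain
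\be
\max|\sigma|+\bar\rho_1\le C(1+\bar\rho_2).
\label{U4}
\ee

It remains to bound $\bar\rho_2$. Suppose that $\bar\rho_2=\rho_2(x_0)>v_2$, and set
\[
\Theta=\gamma S+\tfrac12\alpha^2\big(u_2(x_0)-u_2\big)\ \ge\ \gamma S .
\]
This function is positive on $\partial\Omega_\Lambda$ and tends to $+\infty$ at the zeros of $\rho_2$. Elsewhere $\Delta\Theta=2\rho_1S$, by \eqref{E1} and \eqref{U3}. On the open set $\{\Theta<0\}$ it is therefore superharmonic with zero boundary values, so that set is empty. In particular $S(x_0)\ge0$. As $b_2(x_0)\ge0$, eqs.~\eqref{U2} and \eqref{U4} give
\[
2\bar\rho_2(\bar\rho_2-v_2)\le C(1+\bar\rho_1)\le C'(1+\bar\rho_2).
\]
This bounds $\bar\rho_2$, and \eqref{U4} bounds the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We work first with the disc problem for large $\Lambda$. We define two continuous functionals $m_1$ and $m_2$ of $X$, neither of which takes a value in $(1/2,1]$ at a solution, and compute the degree below each gap.

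\medskip\noindent
\emph{Separate vortices.} Put $\bar v=\sum_iv_i$ and $h=1+2\bar v\ln2$. Choose $\ell$ so that $I_0(\mu_h\ell/4)\ge2h$, where $I_0$ is the modified Bessel function. The open discs of radius $\ell/2$ about the $p_s$ are disjoint. Let $\Sigma$ be the union of their boundaries, and set
\[
m_1=\max_\Sigma W .
\]
Suppose that a solution, for any $t\in[0,1]$, has $m_1\le1$. The maximum principle gives $W\le m_1$ outside the discs. As in \eqref{in}, it gives $W\le1+2\bar v\ln\big(\ell/(2|x-p_s|)\big)$ inside the disc about $p_s$. Hence $W\le h$ at distance at least $\ell/4$ from the zeros.

This region contains the disc of radius $\ell/4$ about any $x_0\in\Sigma$. By \eqref{mass} and comparison with a multiple of $I_0(\mu_h|x-x_0|)$,
\[
W(x_0)\le h/I_0(\mu_h\ell/4)\le1/2 .
\]
So $m_1\notin(1/2,1]$ for all solutions and all $t$. At $t=0$ the only solution has $m_1=0$. By homotopy invariance, at $t=1$,
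\be
\deg\{m_1<3/4\}=d .
\label{d1}
\ee

\medskip\noindent
\emph{One bubble.} Now keep $t=1$ and place the zeros at $\theta p_s$, with $0\le\theta\le1$. Put $\hat u=u-2K^{-1}G\sigma$. Eqs.~\eqref{E1} and \eqref{E3} give
\be
\Delta\hat u_i=-4\big(K^{-1}(\rho\sigma)\big)_i+4\pi\sum_s\delta_{\theta p_s}.
\label{hat}
\ee
By Lemma~\ref{Lunif}, $\hat u-u$ is bounded, and there are $C_0,C_1>0$ depending only on $G,K,v$ such that
\be
\hat u_i\le C_0,\qquad4\,|K^{-1}(\rho\sigma)|\le C_1\max_k\ex^{\hat u_k-C_0}.
\label{C01}
\ee
Define $c>0$ by $288\,\ex\,C_1c^2=1$. Let $R\le4cn$ be a positive radius such that all $|\theta p_s|\le R/2$. Put
\[
H=\sum_s\Gamma_R(\cdot,\theta p_s),\qquad m(R)=\max_i\max_{\overline\Omega_R}\,(\hat u_i+H-C_0).
\]
The singularities of $\hat u_i$ and $H$ cancel. For $|p|\le R/2$ and $|x|\le R$,
\[
1-\ex^{-\Gamma_R(x,p)}=\frac{(R^2-|p|^2)(R^2-|x|^2)}{|R^2-\bar px|^2}\ge\frac13\Big(1-\frac{|x|^2}{R^2}\Big),
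\]
and therefore
\be
H\ge\frac n3\Big(1-\frac{|x|^2}{R^2}\Big).
\label{H}
\ee

By \eqref{hat} and \eqref{C01}, the function $\hat u_i+H-C_0$ is non-positive on $\partial\Omega_R$ and satisfies
\[
-\Delta(\hat u_i+H-C_0)\le C_1\ex^{m(R)}\ex^{-H}.
\]
It is thus at most $C_1\ex^{m(R)}\psi$, where $\psi$ vanishes on $\partial\Omega_R$ and $-\Delta\psi=\exp(-\frac n3(1-|x|^2/R^2))$. The function $\psi$ is largest at the origin, and
\[
\psi(0)=R^2\int_0^1\lambda\ln\frac1\lambda\;\ex^{-n(1-\lambda^2)/3}d\lambda
\le R^2\int_0^1(1-\lambda)\,\ex^{-n(1-\lambda)/3}d\lambda\le\frac{9R^2}{n^2}.
\]
Since $9R^2/n^2\le144c^2$, we conclude that
\be
m(R)\le\tfrac12\,\ex^{m(R)-1}.
\ee
In particular $m(R)\notin(1/2,1]$.

Set $m_2=m(4cn)$. By \eqref{array} this radius is admissible for every $\theta$, and $m_2$ is continuous in $(X,\theta)$. At $\theta=0$ every $R\in(0,4cn]$ is admissible, and
\[
m(R)=2n\ln R-C_0+\max_i\max_{\overline\Omega_R}\,(\hat u_i-2n\ln|x|).
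\]
This is continuous in $R$ and tends to $-\infty$ as $R\to0$. It cannot cross the gap, so \emph{every} solution at $\theta=0$ has $m_2\le1/2$. Lemma~\ref{Ldeg} and homotopy invariance in $\theta$ give, at $\theta=1$,
\be
\deg\{m_2<3/4\}=d .
\label{d2}
\ee

\medskip\noindent
\emph{The third solution.} Take $t=\theta=1$. If a solution has $m_2\le1$, then \eqref{H} and the bound on $\hat u-u$ give
\be
u_i\le C-n/4\qquad(|x|\le2cn).
\label{deep}
\ee
For $n\ge n_0$, with $n_0$ large, this disc contains $\Sigma$ and \eqref{deep} forces $m_1>1$. No solution is then counted in both \eqref{d1} and \eqref{d2}. By additivity,
\[
\deg\{m_1>3/4,\ m_2>3/4\}=d-2d=-d\ne0 .
\]
For every large $\Lambda$ there are thus three solutions, satisfying respectively
\be
m_1\le\tfrac12;\qquad\quad m_1\ge1,\ \ m_2\le\tfrac12;\qquad\quad m_1\ge1,\ \ m_2\ge1 .
\label{three}
\ee

Finally let $\Lambda\to\infty$. By Lemma~\ref{Lunif}, $\sigma'$, $\Delta\sigma'$ and $\Delta w$ are uniformly bounded. By Lemma~\ref{Lbound}, $w$ is bounded in $L^2_{loc}$. In each of the three families a subsequence of $(w,\sigma)$ therefore converges locally uniformly to a solution on $\R^2$ with $W\le W_*$. Smoothness, decay and \eqref{quant} follow as in Theorem~\ref{T1}.

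Conditions \eqref{three} pass to the limit. So do the bound $W\le1/2$ outside the small discs for the first solution and \eqref{deep} for the second. Since $m_1$ and $m_2$ are gauge invariant, the three limits are inequivalent.
\end{proof}

\section{Summary and discussion}

We have shown that the charged BPS vortices found numerically in \cite{IST} exist for all couplings, all vortex numbers and all positions of the zeros. More generally, the self-dual $U(1)^r$ model \eqref{Lr} has vortices with arbitrary zeros exactly when no combination of the gauge fields is absent from both the Maxwell and the CS terms. The signature of $K$ plays no role, because $K$ drops out of the identity \eqref{key}.

We have also shown that Taubes' classification of vortices by their zeros does not extend to the model of \cite{IST}, nor to the Chern-Simons-Higgs and Maxwell-Chern-Simons-Higgs models with one sector. Conditions \eqref{array} hold on an open set of points $(p_1,\dots,p_n)$. In the one-sector models the positions of the zeros are therefore not global coordinates on the space of topological $n$-vortices when $n$ is large. This agrees with \cite{Choe}, where the zeros are fixed before $\kappa$ is taken small or large.

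Several questions remain. We have not determined the smallest vortex number at which uniqueness fails, or whether the axially symmetric solution of \eqref{L2} is unique. The proof of Theorem~\ref{T2} applies to any invertible $K$ satisfying \eqref{semi} for which the bound of Lemma~\ref{Lunif} holds, but we have proved that bound only in the cases stated. Our methods rely on self-duality, so they do not apply to the non-BPS model that was also studied in \cite{IST}.

\end{document}
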